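\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf One spherical bubble for null Q-curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed $n$-manifold with vanishing Q-curvature and positive GJMS operator, consider the least energy conformal metrics whose Q-curvature is proportional to $f_0+\lambda$, where $\max f_0=0$. M.~Li (arXiv:2308.12656) proved that they form exactly one spherical bubble along a sequence $\lambda_k\downarrow0$, provided that the maximum points of $f_0$ are isolated and of finite type and that one of them is flat up to order $n-1$. We give a short proof. The Cauchy--Schwarz inequality determines the height of the solution, and Green's formula at its maximum point then excludes a slow bubble. Neither Bol's inequality nor a concentration-compactness lemma is used, and the only assumption needed on the maximum points is that one of them is flat.
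\end{abstract}

\section{Introduction}

On a closed surface $(M^2,g)$ with Gaussian curvature $K_g$, the metric $e^{2u}g$ has curvature $f$ precisely when $-\Delta_gu+K_g=fe^{2u}$. In even dimension $n\geq4$ the corresponding equation is
\begin{equation}\label{eq:Q}
P_gu+Q_g=fe^{nu},
\end{equation}
where $Q_g$ is Branson's Q-curvature \cite{Bra} and $P_g$ is the critical GJMS operator \cite{GJMS}, a self-adjoint operator with leading part $(-\Delta_g)^{n/2}$. This paper concerns the null case $Q_g\equiv0$.

On a flat torus, Kazdan and Warner \cite{KW} showed that a function $f\not\equiv0$ is a conformal curvature if and only if it changes sign and has negative mean. If $\max f_0=0$, the function $f_0+\lambda$ ceases to change sign as $\lambda\downarrow0$, and Galimberti \cite{Ga} proved that the least energy solutions blow up. His analysis allowed for ``slow bubbles'', which are limit profiles with non-constant curvature. Struwe \cite{St20} excluded them by a Liouville theorem, and Li and Xu \cite{LX} used the Alexandrov--Bol inequality to show that there is a single bubble.

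In dimension four, existence is due to Ge and Xu \cite{GX}, and the blow-up was studied by Ng\^o and Zhang \cite{NZ}. There the slow bubble equation can have solutions; see \cite{HM}. Nevertheless, Li \cite{Li} proved in all even dimensions that a single spherical bubble forms when $f_0$ has a sufficiently flat maximum point. His proof locates the blow-up points by a concentration-compactness lemma modelled on \cite{Ma}, shows that the rescaled limits are normal solutions, and rules out slow bubbles by the higher order Bol's inequality of Li and Wei \cite{LW}, which rests on Pohozaev identities. Our purpose is to prove his theorem without these steps. We need two definitions.

\begin{definition}
A function $f_0\in C^\infty(M)$ is \emph{flat} at $p\in M$ if $|f_0(x)|\leq Cd(x,p)^n$ for some constant $C$ and all $x\in M$, where $d$ is the distance of $g$.
\end{definition}

\begin{definition}\label{def:bubble}
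A sequence $\{u_k\}$ forms a \emph{spherical bubble} at $p_0$, with centers $x_k=\exp_{p_0}(z_k)\to p_0$ and scales $r_k\to0$, if along a subsequence
$$u_k\big(\exp_{p_0}(z_k+r_kz)\big)+\log r_k\to c-\log(1+a^2|z-z_0|^2)\quad\text{in }H^{n/2}_{loc}(\mr^n)$$
for some $c\in\mr$, $a>0$ and $z_0\in\mr^n$. A bubble with centers $x_k'$ and scales $r_k'$ is \emph{the same bubble} if $r_k/r_k'$, $r_k'/r_k$ and $d(x_k,x_k')/r_k$ are bounded.
\end{definition}

We write $B_r(x)$ for geodesic balls in $M$, $D_r(z)$ for balls in $\mr^n$, $\fint$ for an average, and $\bar u=\fint_Mu\ud\mu_g$. The letters $C$ and $c$ denote positive constants whose values may change. We put
$$\Lambda:=(n-1)!\,|\ms^n|.$$

Throughout, $(M,g)$ is a closed manifold of even dimension $n\geq4$ with $Q_g\equiv0$, and $P_g$ is non-negative with kernel consisting of the constants. Let $f_0\not\equiv0$ be smooth with $\max_Mf_0=0$. For $0<\lambda<-\bar f_0$, set $f_\lambda=f_0+\lambda$ and
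$$E(u)=\int_MuP_gu\ud\mu_g,\qquad
\beta(\lambda)=\inf\Big\{E(u):u\in H^{n/2}(M),\ \int_Mf_\lambda e^{nu}\ud\mu_g=0\Big\}.$$
For each $\lambda$, let $u_\lambda$ be any minimizer with $\int_Me^{nu_\lambda}\ud\mu_g=1$. By Lemma \ref{lem:min} below, minimizers exist and satisfy
\begin{equation}\label{eq:EL}
P_gu_\lambda=\alpha_\lambda f_\lambda e^{nu_\lambda},\qquad\alpha_\lambda>0.
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $f_0$ is flat at some point $p$. Then there are a sequence $\lambda_k\downarrow0$ and a maximum point $p_0$ of $f_0$ such that $u_k=u_{\lambda_k}$ has the following properties.
\begin{enumerate}[(i)]
\item $\displaystyle\lim_{k\to\infty}\lambda_k\alpha_{\lambda_k}=\frac n2\lim_{k\to\infty}\frac{\beta(\lambda_k)}{\log(1/\lambda_k)}=(n-1)!\,|\ms^n|$.
\item The sequence $\{u_k\}$ forms exactly one spherical bubble, and it does so at $p_0$.
\item $u_k\to-\infty$ uniformly on compact subsets of $M\setminus\{p_0\}$.
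\end{enumerate}
Moreover, the bubble carries all the volume, its scale is $\lambda_k^{1/n+o(1)}$, and $f_0$ is flat at $p_0$.
\end{theorem}

In \cite[Theorem 1.4]{Li} it is assumed that $f_0$ has finitely many maximum points, that each is of $l$-type for some $l$ (the Taylor expansion there starts with a negative definite form of degree $l$), and that $l\geq n$ at one of them. The function $f_0$ is flat at the latter point, so Theorem \ref{thm:main} contains that result.

Besides standard elliptic theory and the continuity properties of $u\mapsto e^{nu}$ on $H^{n/2}(M)$, we use two published results. The first describes the Green's function of $P_g$; see \cite{CY} for $n=4$ and \cite[Lemma 2.1]{Nd} in general. There is a symmetric kernel $G$, with mean zero in each variable, such that for smooth $u$
\begin{equation}\label{eq:green}
u(x)=\bar u+\int_MG(x,y)P_gu(y)\ud\mu_g(y),\qquad
\Big|\Lambda G(x,y)-2\log\frac1{d(x,y)}\Big|\leq C.
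\end{equation}
The second is the classification of constant Q-curvature metrics, which is also used in \cite{Li}.

\begin{theorem}[\cite{Lin}, \cite{WX}, {\cite[Theorem 2]{Mar1}}]\label{thm:class}
Let $w$ be a smooth solution of $(-\Delta)^{n/2}w=(n-1)!\,e^{nw}$ on $\mr^n$ with $e^{nw}\in L^1(\mr^n)$ and $w(z)=o(|z|^2)$ as $|z|\to\infty$. Then $w(z)=\log\frac{2a}{1+a^2|z-z_0|^2}$ for some $a>0$ and $z_0\in\mr^n$. In particular, $\int_{\mr^n}e^{nw}\ud z=|\ms^n|$.
\end{theorem}

The idea is the following. Put $\tau=\frac1n\log(1/\lambda)$ and $L=\max u_\lambda$. To leading order, the energy is at most $2\Lambda\tau$ and the mean of $u_\lambda$ is at most $-\tau$. The Cauchy--Schwarz inequality for $E$ then gives $(L+\tau)^2\leq4L\tau$, which forces $L=\tau$. So the maximum exceeds the mean by $2L$. By Green's formula, this is the largest excess that a positive curvature mass $\Lambda$ can produce. Hence the term $f_0e^{nu_\lambda}$ must be negligible at the scale $e^{-L}$, and the bubble is spherical.

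Several ingredients are taken from earlier work. The sequence $\lambda_k$ is chosen by Struwe's monotonicity trick \cite{St88}, as in \cite{Ga,NZ,Li}. The comparison of $u$ with its multiples $su$ and the use of Jensen's inequality with weight $|f_0|$ come from \cite{Li}. Test functions built from the Green's function are classical (see for instance \cite{DJLW}), as is rescaling at a maximum point \cite{DR,Mar2}. What we believe to be new is the argument of Section \ref{sec:blow}, which excludes slow bubbles before any limit profile is extracted.

Section \ref{sec:energy} treats the minimizers and the growth of their energy. Section \ref{sec:blow} estimates them at their maximum points, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

\section{Minimizers and growth of the energy}\label{sec:energy}

Let $E(u,v)$ be the symmetric bilinear form associated with $E$. Ellipticity and the assumptions on $P_g$ give
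\begin{equation}\label{eq:coercive}
\|u-\bar u\|_{H^{n/2}(M)}^2\leq CE(u).
\end{equation}
For $x,y\in M$ and $0<r\leq \mathrm{vol}(M)^{1/n}$, define
$$\ell_r(x,y)=\log\frac1{r+d(x,y)},\qquad
\varphi_{x,r}(y)=\Lambda\fint_{B_r(x)}G(y,\cdot)\ud\mu_g.$$
By the boundedness of $M$ and the triangle inequality,
\begin{equation}\label{eq:ell}
-C\leq\ell_r\leq\log\frac1r,\qquad
|\ell_r(x,y)-\ell_r(x',y)|\leq\log\Big(1+\frac{d(x,x')}r\Big).
\end{equation}
The functions $\varphi_{x,r}$ will give both the upper and the lower bound for the energy.

\begin{lemma}\label{lem:pot}
The following hold uniformly in $x$ and $r$.
\begin{enumerate}[(a)]
\item If $\rho$ is a bounded probability density on $M$, then
$$-C\leq\int_M\big(\Lambda G(x,\cdot)-2\ell_r(x,\cdot)\big)\rho\ud\mu_g\leq C\big(1+r^n\|\rho\|_{L^\infty}\big).$$
\item $\varphi_{x,r}=2\ell_r(x,\cdot)+O(1)$ and $E(\varphi_{x,r})=2\Lambda\log(1/r)+O(1)$. For every $u\in H^{n/2}(M)$,
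\begin{equation}\label{eq:dual}
E(u,\varphi_{x,r})=\Lambda\Big(\fint_{B_r(x)}u\ud\mu_g-\bar u\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:green}, $\Lambda G-2\ell_r=2\log(1+r/d)+O(1)$. The function $\log(1+r/d(x,\cdot))$ is non-negative, is at most $\log2$ outside $B_r(x)$, and has integral at most $Cr^n$ over $B_r(x)$. This proves (a).

Let $\rho$ be the uniform probability density on $B_r(x)$, so that $\rho\leq Cr^{-n}$. Applying (a) at the point $y$ and then \eqref{eq:ell}, we get
$$\varphi_{x,r}(y)=2\fint_{B_r(x)}\ell_r(y,\cdot)\ud\mu_g+O(1)=2\ell_r(x,y)+O(1).$$
Since $P_g\varphi_{x,r}=\Lambda(\rho-\bar\rho)$, we have \eqref{eq:dual}. Finally, take $u=\varphi_{x,r}$ in \eqref{eq:dual}. This function has mean zero and equals $2\log(1/r)+O(1)$ on $B_r(x)$, which gives the formula for its energy.
\end{proof}

It is convenient to use a logarithmic parameter. Set
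$$\tau=\frac1n\log\frac1\lambda,\qquad b(\tau)=\beta(\lambda),\qquad
T(u)=\frac1n\log\frac{\int_Me^{nu}\ud\mu_g}{\int_M|f_0|e^{nu}\ud\mu_g}.$$
The constraint $\int_Mf_\lambda e^{nu}\ud\mu_g=0$ reads $T(u)=\tau$, and the condition $\lambda<-\bar f_0$ reads $\tau>T(0)$. By the Adams--Fontana inequality \cite{Fo}, for each $1\leq q<\infty$ the map $u\mapsto e^{nu}$ from $H^{n/2}(M)$ to $L^q(M)$ is $C^1$ and sends weakly convergent sequences to strongly convergent ones. Thus $T$ is $C^1$ and weakly sequentially continuous.

The flatness of $f_0$ at $p$ enters only through the next estimate. By Lemma \ref{lem:pot}, $e^{n\varphi_{p,r}}$ is comparable to $(r+d(p,\cdot))^{-2n}$. Hence, for small $r$,
$$\int_Me^{n\varphi_{p,r}}\ud\mu_g\geq cr^{-n},\qquad
\int_M|f_0|e^{n\varphi_{p,r}}\ud\mu_g\leq C\int_M\frac{\ud\mu_g}{(r+d(p,\cdot))^n}\leq C\log\frac1r,$$
and therefore
\begin{equation}\label{eq:test}
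T(\varphi_{p,r})\geq\log\frac1r-\frac1n\log\log\frac1r-C.
\end{equation}

\begin{lemma}\label{lem:min}
For every $\tau>T(0)$ the infimum $b(\tau)$ is attained, and
\begin{equation}\label{eq:relax}
b(\tau)=\min\{E(u):T(u)\geq\tau\}.
\end{equation}
In particular, $b$ is non-decreasing. Every normalized minimizer $u_\lambda$ is smooth and satisfies \eqref{eq:EL}, and $b'(\tau)=2\lambda\alpha_\lambda$ whenever $b$ is differentiable at $\tau$.
\end{lemma}

\begin{proof}
The set $\{T\geq\tau\}$ is non-empty by \eqref{eq:test} and is weakly sequentially closed. Both $E$ and $T$ are unchanged by adding constants, so by \eqref{eq:coercive} the energy attains its minimum on this set. Any such minimizer $u$ is non-constant, because $T(0)<\tau$. Thus $E(su)<E(u)$ for $0\leq s<1$, and so
\begin{equation}\label{eq:scale}
T(su)<\tau\quad\text{for }0\leq s<1.
\end{equation}
It follows that $T(u)=\tau$. This proves \eqref{eq:relax} and shows that the two minimization problems have the same solutions.

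Now let $u=u_\lambda$. The differential of $T$ at $u$ is $\lambda^{-1}f_\lambda e^{nu}\not\equiv0$. The Lagrange multiplier rule gives $P_gu=\alpha_\lambda f_\lambda e^{nu}$ for some $\alpha_\lambda\in\mr$, and $u$ is smooth by elliptic regularity. Put $\theta(s)=T(su)$. Testing the equation with $u$ yields
$$\lambda\alpha_\lambda\,\theta'(1)=b(\tau)>0.$$
Since $\theta'(1)\geq0$ by \eqref{eq:scale}, we get $\alpha_\lambda>0$. Finally, $b(\theta(s))\leq E(su)=s^2b(\tau)$ for $s$ near $1$, with equality at $s=1$. If $b'(\tau)$ exists, this implies $b'(\tau)\theta'(1)=2b(\tau)$, that is, $b'(\tau)=2\lambda\alpha_\lambda$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\displaystyle\limsup_{\tau\to\infty}\frac{b(\tau)}\tau\leq2\Lambda$ and $\displaystyle\liminf_{\lambda\downarrow0}\lambda\alpha_\lambda\leq\Lambda$.
\end{lemma}

\begin{proof}
Take $r=e^{-\tau}/\tau$. For large $\tau$, \eqref{eq:test} gives $T(\varphi_{p,r})\geq\tau$. By \eqref{eq:relax} and Lemma \ref{lem:pot},
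$$b(\tau)\leq E(\varphi_{p,r})\leq2\Lambda(\tau+\log\tau)+C.$$
Suppose that $\lambda\alpha_\lambda\geq\Lambda+\epsilon$ for some $\epsilon>0$ and all $\tau\geq\tau_1$. Lebesgue's theorem on monotone functions would give $b(\tau)\geq\int_{\tau_1}^\tau b'\geq2(\Lambda+\epsilon)(\tau-\tau_1)$, contradicting the bound above.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

By Lemma \ref{lem:upper}, we can fix $\lambda_k\downarrow0$ such that $m_k:=\lambda_k\alpha_{\lambda_k}$ satisfies
\begin{equation}\label{eq:mk}
\limsup_{k\to\infty}m_k\leq\Lambda.
\end{equation}
Write $u_k=u_{\lambda_k}$ and $\tau_k=\frac1n\log(1/\lambda_k)$. Equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:uk}
P_gu_k=m_k(\rho_k-\sigma_k),\qquad\rho_k:=e^{nu_k},\quad\sigma_k:=\lambda_k^{-1}|f_0|e^{nu_k},
\end{equation}
and both $\rho_k$ and $\sigma_k$ are probability densities. Let $x_k$ be a maximum point of $u_k$, and set
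$$L_k=u_k(x_k),\qquad r_k=e^{-L_k}.$$
Then $\rho_k\leq r_k^{-n}$, and integrating over $M$ gives $r_k\leq\mathrm{vol}(M)^{1/n}$. We compare $u_k$ with
$$U_k(x):=\bar u_k+\frac{2m_k}\Lambda\int_M\ell_{r_k}(x,\cdot)(\rho_k-\sigma_k)\ud\mu_g.$$

\begin{lemma}\label{lem:U}
Uniformly in $x\in M$ and $k$,
\begin{equation}\label{eq:U}
u_k(x)\leq U_k(x)+C,\qquad\fint_{B_{r_k}(x)}u_k\ud\mu_g=U_k(x)+O(1),\qquad U_k(x_k)=L_k+O(1),
\end{equation}
and
\begin{equation}\label{eq:L1}
\fint_{B_{r_k}(x)}(L_k-u_k)\ud\mu_g\leq C\log\Big(2+\frac{d(x,x_k)}{r_k}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{eq:uk} into Green's formula \eqref{eq:green}. The upper bound of Lemma \ref{lem:pot}(a) for $\rho_k$ and the lower bound for $\sigma_k$ give $u_k\leq U_k+C$. Next, by \eqref{eq:dual} and \eqref{eq:uk},
$$\fint_{B_{r_k}(x)}u_k\ud\mu_g-\bar u_k=\frac{m_k}\Lambda\int_M\varphi_{x,r_k}(\rho_k-\sigma_k)\ud\mu_g.$$
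Since $\varphi_{x,r_k}=2\ell_{r_k}(x,\cdot)+O(1)$, the second estimate in \eqref{eq:U} follows. At $x=x_k$, the first estimate gives $U_k(x_k)\geq L_k-C$ and the second gives $U_k(x_k)\leq L_k+C$. Finally, $|U_k(x)-U_k(x_k)|\leq C\log(1+d(x,x_k)/r_k)$ by \eqref{eq:ell}, and together with \eqref{eq:U} this proves \eqref{eq:L1}.
\end{proof}

\begin{lemma}\label{lem:height}
As $k\to\infty$,
$$\xi_k:=\frac{L_k}{\tau_k}\to1,\qquad\eta_k:=-\frac{\bar u_k}{\tau_k}\to1,\qquad\zeta_k:=\frac{b(\tau_k)}{2\Lambda\tau_k}\to1.$$
\end{lemma}

\begin{proof}
We have $\liminf\xi_k\geq0$ because $r_k$ is bounded, and $\limsup\zeta_k\leq1$ by Lemma \ref{lem:upper}. Let $\omega=|f_0|/\|f_0\|_{L^1}$. By \eqref{eq:coercive} and Jensen's inequality,
$$\bar u_k-C\sqrt{b(\tau_k)}\leq\int_Mu_k\,\omega\ud\mu_g\leq\frac1n\log\int_Me^{nu_k}\omega\ud\mu_g=-\tau_k-\frac1n\log\|f_0\|_{L^1}.$$
Hence $\liminf\eta_k\geq1$.

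By \eqref{eq:dual} and \eqref{eq:U}, $E(u_k,\varphi_{x_k,r_k})=\Lambda(L_k-\bar u_k)+O(1)$. The Cauchy--Schwarz inequality for $E$ and Lemma \ref{lem:pot}(b) therefore give
$$\big(\Lambda(L_k-\bar u_k)+O(1)\big)^2\leq b(\tau_k)\,(2\Lambda L_k+C).$$
After division by $\Lambda^2\tau_k^2$, this reads
$$\big(\xi_k+\eta_k+o(1)\big)^2\leq4\zeta_k\big(\xi_k+o(1)\big).$$
So the three sequences are bounded, and every limit point $(\xi,\eta,\zeta)$ satisfies
$$(\xi+1)^2\leq(\xi+\eta)^2\leq4\zeta\xi\leq4\xi\leq(\xi+1)^2.$$
Equality must hold throughout, which forces $\xi=\eta=\zeta=1$.
\end{proof}

In particular, $r_k=\lambda_k^{1/n+o(1)}\to0$. The next lemma takes the place of Bol's inequality.

\begin{lemma}\label{lem:noslow}
As $k\to\infty$, we have $m_k\to\Lambda$ and $\epsilon_k:=\int_{B_{r_k}(x_k)}\sigma_k\ud\mu_g\to0$.
\end{lemma}

\begin{proof}
The function $\ell_{r_k}(x_k,\cdot)$ lies between $-C$ and $L_k$ on $M$, and it is at least $L_k-\log2$ on $B_{r_k}(x_k)$. Its integral against $\rho_k$ is thus at most $L_k$, while its integral against $\sigma_k$ is at least $\epsilon_kL_k-C$. By \eqref{eq:U},
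$$L_k-\bar u_k\leq U_k(x_k)-\bar u_k+C\leq\frac{2m_k}\Lambda(1-\epsilon_k)L_k+C.$$
By Lemma \ref{lem:height}, the left-hand side is $(2+o(1))L_k$ and $L_k\to\infty$. Hence $\liminf m_k(1-\epsilon_k)\geq\Lambda$. Comparing with \eqref{eq:mk} proves both claims.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\frac n2\beta(\lambda_k)/\log(1/\lambda_k)=\Lambda\zeta_k$, part (i) follows from Lemmas \ref{lem:height} and \ref{lem:noslow}.

Pass to a subsequence so that $x_k=\exp_{p_0}(z_k)\to p_0$, and define
$$\Phi_k(z)=\exp_{p_0}(z_k+r_kz),\qquad v_k=u_k\circ\Phi_k+\log r_k,\qquad h_k=-\lambda_k^{-1}f_0\circ\Phi_k\geq0.$$
The domains of these maps exhaust $\mr^n$, and $r_k^{-2}\Phi_k^*g$ converges smoothly on compact sets to the Euclidean metric. We have
\begin{equation}\label{eq:vk}
P_kv_k=m_k(1-h_k)e^{nv_k},\qquad v_k\leq v_k(0)=0,
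\end{equation}
where $P_k$ is $r_k^nP_g$ written in the chart $\Phi_k$. Its coefficients converge smoothly on compact sets to those of $(-\Delta)^{n/2}$. For fixed $z$ and large $k$, we have $\Phi_k(D_{1/2}(z))\subset B_{r_k}(\Phi_k(z))$ and $d(\Phi_k(z),x_k)\leq2r_k|z|$. So \eqref{eq:L1} gives, for all large $k$ and with $C$ independent of $z$,
\begin{equation}\label{eq:vL1}
\|v_k\|_{L^1(D_{1/2}(z))}\leq C\log(2+|z|).
\end{equation}

\medskip\noindent\emph{Step 1: $h_k\to0$ locally uniformly, and $f_0$ is flat at $p_0$.}
Let $F=-f_0\circ\exp_{p_0}$, and let
$$\pi_k(z)=\sum_{|\gamma|\leq n}\frac{r_k^{|\gamma|}}{\lambda_k}\,\frac{\partial^\gamma F(z_k)}{\gamma!}\,z^\gamma$$
be the Taylor polynomial of $h_k$ of degree $n$. Since $r_k=\lambda_k^{1/n+o(1)}$, on each compact set
$$|h_k-\pi_k|\leq Cr_k^{n+1}/\lambda_k\to0.$$
By \eqref{eq:vL1} and Chebyshev's inequality, $v_k\geq-C$ on a set $S_k\subset D_{1/2}(0)$ of measure at least $c>0$. Lemma \ref{lem:noslow} then gives
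$$\int_{S_k}|\pi_k|\ud z\leq C\int_{S_k}h_ke^{nv_k}\ud z+o(1)\leq C\epsilon_k+o(1)\to0.$$
This implies $\pi_k\to0$. Otherwise, for a norm on the polynomials of degree at most $n$, a subsequence of $\pi_k/\|\pi_k\|$ would converge to a polynomial $\pi\neq0$ with $\int_{S_k}|\pi|\ud z\to0$. That is impossible, because $|S_k|\geq c$ and the zero set of $\pi$ has measure zero.

Hence $h_k\to0$ locally uniformly. Moreover, $\partial^\gamma F(z_k)=o(\lambda_kr_k^{-|\gamma|})\to0$ for $|\gamma|\leq n-1$. Thus $f_0$ is flat at $p_0$. In particular $f_0(p_0)=0$, so $p_0$ is a maximum point of $f_0$.

\medskip\noindent\emph{Step 2: the limit is spherical.}
Fix $q>n$. The interior $L^q$ estimate for elliptic operators \cite{ADN}, combined with interpolation, gives
\begin{equation}\label{eq:ADN}
\|w\|_{W^{n,q}(D_{1/4}(z))}\leq C\big(\|Aw\|_{L^q(D_{1/2}(z))}+\|w\|_{L^1(D_{1/2}(z))}\big)
\end{equation}
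with a uniform constant, both for $A=(-\Delta)^{n/2}$ and for $A=P_k$ when $k$ is large (depending on $z$). The right-hand side of the equation in \eqref{eq:vk} is locally bounded by Step 1. Together with \eqref{eq:vL1}, this shows that $\{v_k\}$ is bounded in $W^{n,q}_{loc}(\mr^n)$. A subsequence converges in $C^{n-1}_{loc}(\mr^n)$, and hence in $H^{n/2}_{loc}(\mr^n)$, to a function $v$ with
$$(-\Delta)^{n/2}v=\Lambda e^{nv},\qquad v\leq v(0)=0,\qquad\int_{\mr^n}e^{nv}\ud z\leq1.$$
The function $v$ is smooth and inherits \eqref{eq:vL1}. Applying \eqref{eq:ADN} to $v$, we obtain $|v(z)|\leq C\log(2+|z|)$. So Theorem \ref{thm:class} applies to $v+\frac1n\log|\ms^n|$, and since $\max v=v(0)=0$,
$$v(z)=-\log(1+a^2|z|^2),\qquad a=\tfrac12|\ms^n|^{1/n},\qquad\int_{\mr^n}e^{nv}\ud z=1.$$
Thus $\{u_k\}$ forms a spherical bubble at $p_0$. As $\int_Me^{nu_k}\ud\mu_g=1$, this bubble carries all the volume:
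\begin{equation}\label{eq:allvol}
\lim_{R\to\infty}\limsup_{k\to\infty}\int_{M\setminus B_{Rr_k}(x_k)}e^{nu_k}\ud\mu_g=0.
\end{equation}

\medskip\noindent\emph{Step 3: there is no other bubble.}
Consider any spherical bubble, with centers $x_k'$, scales $r_k'$ and rescaled functions $w_k\to w$. Since $w_k\leq\log(r_k'/r_k)$, the ratio $r_k/r_k'$ is bounded. Suppose that $(r_k'+d(x_k,x_k'))/r_k\to\infty$ along a subsequence. Then, for each fixed $R$, the part of $D_1(0)$ that corresponds to $B_{Rr_k}(x_k)$ in the second rescaling has measure tending to zero. By Fatou's lemma, the upper limit in \eqref{eq:allvol} is at least $\int_{D_1(0)}e^{nw}\ud z>0$ for every $R$, a contradiction. So the two bubbles are the same, and (ii) is proved.

\medskip\noindent\emph{Step 4: behavior away from $p_0$.}
Let $K\subset M\setminus\{p_0\}$ be compact, and let $2\delta=d(p_0,K)$. For $x\in K$, the function $\ell_{r_k}(x,\cdot)$ is at most $\log(1/\delta)$ on $B_\delta(p_0)$ and lies between $-C$ and $L_k$ everywhere. By \eqref{eq:U}, \eqref{eq:allvol} and Lemma \ref{lem:height},
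$$\sup_Ku_k\leq\bar u_k+C_\delta+CL_k\int_{M\setminus B_\delta(p_0)}e^{nu_k}\ud\mu_g=-(1+o(1))\tau_k\to-\infty.$$
This proves (iii) and completes the proof.
\end{proof}

\begin{remark}
The only property of the sequence $\lambda_k$ that was used is \eqref{eq:mk}. Lemma \ref{lem:noslow} therefore shows that $\liminf_{\lambda\downarrow0}\lambda\alpha_\lambda=\Lambda$. Integrating $b'=2\lambda\alpha_\lambda$ and using Lemma \ref{lem:upper}, we see that $\beta(\lambda)/\log(1/\lambda)\to2\Lambda/n$ as $\lambda\downarrow0$, without passing to a sequence.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{Bra} T. Branson, Differential operators canonically associated to a conformal structure, Math. Scand. 57 (1985), 293--345.

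\bibitem{CY} S.-Y. A. Chang, P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, Ann. of Math. 142 (1995), 171--212.

\bibitem{DJLW} W. Ding, J. Jost, J. Li, G. Wang, The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math. 1 (1997), 230--248.

\bibitem{DR} O. Druet, F. Robert, Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth, Proc. Amer. Math. Soc. 134 (2006), 897--908.

\bibitem{Fo} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem{Ga} L. Galimberti, Compactness issues and bubbling phenomena for the prescribed Gaussian curvature equation on the torus, Calc. Var. Partial Differential Equations 54 (2015), 2483--2501.

\bibitem{GX} Y. Ge, X. Xu, Prescribed Q-curvature problem on closed 4-Riemannian manifolds in the null case, Calc. Var. Partial Differential Equations 31 (2008), 549--555.

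\bibitem{GJMS} C. R. Graham, R. Jenne, L. Mason, G. Sparling, Conformally invariant powers of the Laplacian I: existence, J. London Math. Soc. 46 (1992), 557--565.

\bibitem{HM} A. Hyder, L. Martinazzi, Normal conformal metrics on $\mr^4$ with Q-curvature having power-like growth, J. Differential Equations 301 (2021), 37--72.

\bibitem{KW} J. Kazdan, F. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.

\bibitem{Li} M. Li, Asymptotic behavior of conformal metrics with null Q-curvature, arXiv:2308.12656.

\bibitem{LW} M. Li, J. Wei, Higher order Bol's inequality and its applications, arXiv:2308.11388.

\bibitem{LX} M. Li, X. Xu, Asymptotic behavior of conformal metrics on torus, Discrete Contin. Dyn. Syst.

\bibitem{Lin} C.-S. Lin, A classification of solutions of a conformally invariant fourth order equation in $\mr^n$, Comment. Math. Helv. 73 (1998), 206--231.

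\bibitem{Ma} A. Malchiodi, Compactness of solutions to some geometric fourth-order equations, J. Reine Angew. Math. 594 (2006), 137--174.

\bibitem{Mar1} L. Martinazzi, Classification of solutions to the higher order Liouville's equation on $\mr^{2m}$, Math. Z. 263 (2009), 307--329.

\bibitem{Mar2} L. Martinazzi, Concentration-compactness phenomena in the higher order Liouville's equation, J. Funct. Anal. 256 (2009), 3743--3771.

\bibitem{Nd} C. B. Ndiaye, Constant Q-curvature metrics in arbitrary dimension, J. Funct. Anal. 251 (2007), 1--58.

\bibitem{NZ} Q. A. Ng\^o, H. Zhang, Bubbling of the prescribed Q-curvature equation on 4-manifolds in the null case, arXiv:1903.12054.

\bibitem{St88} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.

\bibitem{St20} M. Struwe, ``Bubbling'' of the prescribed curvature flow on the torus, J. Eur. Math. Soc. 22 (2020), 3223--3262.

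\bibitem{WX} J. Wei, X. Xu, Classification of solutions of higher order conformally invariant equations, Math. Ann. 313 (1999), 207--228.

\end{thebibliography}

\end{document}
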